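\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title[The derivative of a killed semigroup via the resolvent]
{A resolvent proof of the representation of the derivative of a one
dimensional killed diffusion semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crisan and Kohatsu-Higa expressed the derivative of the semigroup of a
diffusion killed at the end point of a half line as an expectation over the
reflected diffusion. We give a short proof, which consists in applying It\^o's
formula to the solution of a linear ordinary differential equation and
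inverting a Laplace transform. Differentiability up to the boundary is obtained
along the way, and one derivative of the coefficients suffices. The same
argument yields their Bismut-Elworthy-Li formula.
\end{abstract}
\maketitle

\section{Introduction and motivation}

Consider a one dimensional Brownian motion $W$, with usual filtration
$(\mathcal{F}_t)$, and the diffusion
\[
dX_t=b(X_t)dt+\sigma(X_t)dW_t,\qquad X_0=x\geq L,
\]
where $b,\sigma\in C^1_b$ and $\sigma\geq c>0$. Killing $X$ at
$\tau:=\inf\{t\geq0:X_t=L\}$ produces the semigroup
\[
P_tf(x):=\E\left[f(X_t)1_{(t<\tau)}\right].
\]
Our test functions always satisfy $f(L)=0$, so that
$P_tf(x)=\E[f(X_{t\wedge\tau})]$.

Without killing, the derivative of the semigroup is found by differentiating
the flow under the expectation. The indicator above prevents this.
Nevertheless, Crisan and Kohatsu-Higa \cite{CK} showed that a formula of the
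classical shape holds if $X$ is replaced by the reflected diffusion
\begin{equation}\label{eq:Y}
Y_t=x+\int_0^tb(Y_s)ds+\int_0^t\sigma(Y_s)dW_s+B_t\geq L .
\end{equation}
Here $B$ is continuous and non-decreasing, $B_0=0$, and $dB$ is carried by
$\{t:Y_t=L\}$. To state their result, put $a:=\sigma^2$, $\beta:=b(L)/a(L)$ and
$\rho_t:=\sup\{s\leq t:Y_s=L\}$, with $\sup\emptyset=0$. For
$\theta\in\mathbb{R}$, let
\[
\cE^\theta_t:=\exp\left(\int_0^t\Big(b'-\frac{(\sigma')^2}{2}\Big)(Y_s)ds
+\int_0^t\sigma'(Y_s)dW_s+\theta B_t\right),
\]
and write $\cE:=\cE^{\beta}$ and $\Psi:=\cE^{2\beta}$. For $b,\sigma\in C^2_b$
and $f\in C^1_b$, Theorems 16 and 17 of \cite{CK} assert that $P_Tf$ is
differentiable on $[L,\infty)$ and that
\begin{align}
\partial_xP_Tf(x)&=\E[f'(Y_T)\cE_T]
+\beta\,\E\left[f(Y_T)\cE_{\rho_T}1_{(\tau\leq T)}\right]\label{eq:first}\\
&=\E[f'(Y_T)\Psi_T].\label{eq:second}
\end{align}

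The proof in \cite{CK} differentiates a killed Euler scheme step by step.
Passing to the limit requires two changes of measure, the weak convergence of
six processes and of their first and last hitting times, and a uniform bound on
second derivatives. A Volterra equation is then solved to reach
\eqref{eq:second}. That method was designed to extend to several dimensions,
see \cite{CK2}.

The purpose of this note is to give a direct proof of the one dimensional
result. It has two steps.
\begin{itemize}
\item We take a bounded solution $u$ of the ordinary differential equation
$\lambda u-\frac12au''-bu'=f$ with $u(L)=0$. It\^o's formula shows that $u(x)$
is the Laplace transform in time of $P_tf(x)$, and that $u'(x)$ is the Laplace
transform of the right hand side of \eqref{eq:first}, as well as that of
\eqref{eq:second}.
\item We invert the transforms in the identity $u(x)=\int_L^xu'(y)dy$.
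\end{itemize}
This proves the differentiability and both formulas at once, as the cases
$\theta=\beta$ and $\theta=2\beta$ of a single identity (Theorem
\ref{th:main}). No approximation of the diffusion, change of measure,
transition density or parabolic regularity theorem is used. As an application,
we recover the Bismut-Elworthy-Li (BEL) formula of \cite[Theorem 19]{CK}, see
Theorem \ref{th:bel}. Other BEL formulas for killed processes can be found in
\cite{Th} and \cite{FKL}.

The ingredients have a history. The exchange of absorption and reflection under
differentiation underlies Siegmund duality (\cite{Si}, \cite{CR},
\cite[Lemma 2.2]{AOW}) and appears in the intertwining relations of Bonnefont
and Joulin \cite{BJ}. The closest argument to ours that we know is that of
Kuznetsov and Yuan \cite[Theorem 3.1]{KY}. They prove a version of Siegmund
duality by taking Laplace transforms and differentiating Green functions. Their
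dual process has drift $\sigma\sigma'-b$, and their identity involves neither a
weight nor a last passage time. For Brownian motion with drift, De Angelis and
Ekstr\"om \cite{DE} observed that differentiating a problem with absorption
leads to a Robin condition, and hence to a reflected process weighted by an
exponential of its local time. We handle the time $\rho_T$ with the balayage
formula of Az\'ema and Yor (\cite{AY}, \cite[Chapter VI, \S4]{RY}), and we
reprove the case that we need. Finally, the proof of the BEL formula adapts the
martingale argument of Elworthy and Li \cite{EL}.

\section{Some heuristic arguments}

This section explains where the constant $2\beta$ comes from. It is not used in
the proofs. Let
\[
\cA g:=\tfrac12ag''+bg',
\]
and suppose that $U(t,x)=P_tf(x)$ is smooth up to the boundary. Since
$U(t,L)=0$ for all $t$, we have $\cA U(t,L)=\partial_tU(t,L)=0$. For
$v=\partial_xU$ this reads
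\[
\partial_xv(t,L)+2\beta v(t,L)=0,
\]
which is the Robin condition associated with reflection and the weight
$e^{2\beta B_t}$.

To make this into a proof, one would need the regularity of $U$ up to the
boundary and control of $\partial_xU$ near the corner $(0,L)$. This already
contains the differentiability that is to be proved. After a Laplace transform
in time the difficulty disappears, because a solution of $\lambda u-\cA u=f$
is of class $C^3$ as soon as $a$, $b$ and $f$ are of class $C^1$. The Robin
condition becomes the identity $\cA u(L)=\lambda u(L)-f(L)=0$.

\section{Notation, assumptions and the commutation formula}\label{sec:3}

Throughout, $b,\sigma\in C^1_b$ and $\sigma\geq c>0$, where $C^1_b$ denotes the
bounded functions with a bounded continuous derivative. Derivatives at $L$ are
taken from the right, and
\[
\cC:=\{f\in C^1_b([L,\infty)):f(L)=0\}.
\]
The constant $C$ may change from line to line but does not depend on $t$ or
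$x$. We write $\E_x$ or $Y^x$ to display the initial point. The symbol $\simeq$
stands for equality up to the differential of a continuous local martingale.

Besides basic It\^o calculus and the solvability of linear initial value
problems, we use two standard facts.
\begin{itemize}
\item Equation \eqref{eq:Y}, whose coefficients are Lipschitz, has a unique
strong solution \cite[Theorem 1.2.1]{Pi}.
\item Two continuous functions on $[0,\infty)$, of at most exponential growth,
coincide if their Laplace transforms agree for all large $\lambda$.
\end{itemize}
On $[0,\tau]$ we have $B=0$ and $Y=X$. Hence $\tau$ is also the first time at
which $Y$ equals $L$, and $P_tf(x)=\E_x[f(Y_{t\wedge\tau})]$.

For a process $H$, we denote its value at the last visit to the boundary by
\[
\bar H_t:=H_{\rho_t}1_{(\tau\leq t)}.
\]
Note that $|\bar H_t|\leq\sup_{s\leq t}|H_s|$. Also $\bar H_t=H_t$ when
$Y_t=L$, so that $\bar H_tdB_t=H_tdB_t$. The following lemma is proved in the
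Appendix.

\begin{lemma}[balayage formula]\label{lem:bal}
Let $H$ and $V$ be continuous adapted processes such that $V_t=0$ whenever
$Y_t=L$. Then $\bar HV$ is continuous. If $V$ is a semimartingale, then
$\bar H_tV_t=\int_0^t\bar H_sdV_s$.
\end{lemma}

For $g\in C^1([L,\infty))$ and $\theta\in\mathbb{R}$, define
\[
D^\theta_tg:=g'(Y_t)\cE^\theta_t+(2\beta-\theta)\,g(Y_t)\bar\cE^\theta_t .
\]
This is linear in $g$. If $g(L)=0$, then $D^\theta g$ is continuous by Lemma
\ref{lem:bal}, and $D^\theta_0g=g'(x)$. The next calculation is the core of the
proof.

\begin{proposition}[commutation formula]\label{prop:comm}
If $u\in C^3([L,\infty))$ and $u(L)=\cA u(L)=0$, then
\[
d(D^\theta_tu)\simeq D^\theta_t(\cA u)\,dt .
\]
\end{proposition}

\begin{proof}
We have
$d\cE^\theta_t=\cE^\theta_t\,(b'(Y_t)dt+\sigma'(Y_t)dW_t+\theta dB_t)$ and
$(\cA u)'=\frac12au'''+(b+\sigma\sigma')u''+b'u'$. It\^o's formula, together
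with Lemma \ref{lem:bal} for $V=u(Y)$ in the second line, gives
\begin{align*}
d\big(u'(Y_t)\cE^\theta_t\big)&\simeq(\cA u)'(Y_t)\,\cE^\theta_t\,dt
+(u''+\theta u')(L)\,\cE^\theta_t\,dB_t,\\
d\big(u(Y_t)\bar\cE^\theta_t\big)&\simeq\cA u(Y_t)\,\bar\cE^\theta_t\,dt
+u'(L)\,\cE^\theta_t\,dB_t .
\end{align*}
Add $2\beta-\theta$ times the second line to the first. The coefficient of
$\cE^\theta_tdB_t$ is then $(u''+2\beta u')(L)=2\cA u(L)/a(L)=0$.
\end{proof}

\section{The resolvent equation and preparatory lemmas}\label{sec:4}

We need three elementary lemmas, whose proofs are in the Appendix. The first
supplies the function to which Proposition \ref{prop:comm} will be applied.

\begin{lemma}\label{lem:ode}
For $f\in\cC$ and $\lambda>0$, there exists $u\in\cC\cap C^3([L,\infty))$ such
that $\lambda u-\cA u=f$ on $[L,\infty)$.
\end{lemma}

The second controls the weights.

\begin{lemma}\label{lem:mom}
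For each $\theta$ there exists $K>0$ such that
\[
\E_x\Big[\sup_{s\leq t}(\cE^\theta_s)^2\Big]\leq Ce^{Kt},
\qquad t\geq0,\ x\geq L .
\]
Moreover, for fixed $t$, the pair $(Y_t,\cE^\theta_t)$ is continuous in
probability as a function of $x\in[L,\infty)$.
\end{lemma}

The third is the usual passage from It\^o's formula to a Laplace transform.

\begin{lemma}\label{lem:lap}
Let $\lambda>K>0$. Let $Z$ and $F$ be continuous adapted processes such that
$Z_0$ is deterministic and $\E[\sup_{s\leq t}(|Z_s|+|F_s|)]\leq Ce^{Kt}$ for
all $t$. If $dZ_t\simeq(\lambda Z_t-F_t)dt$, then
$Z_0=\int_0^\infty e^{-\lambda t}\E[F_t]dt$.
\end{lemma}

\section{Proof of the representation formula and an application}

\begin{theorem}\label{th:main}
Assume that $b,\sigma\in C^1_b$ and $\sigma\geq c>0$. Let
$f\in C^1_b([L,\infty))$ with $f(L)=0$, and let $T\geq0$. Then
$P_Tf\in C^1_b([L,\infty))$ and, for all $x\geq L$ and $\theta\in\mathbb{R}$,
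\begin{equation}\label{eq:theta}
\partial_xP_Tf(x)=\E_x\big[f'(Y_T)\cE^\theta_T\big]
+(2\beta-\theta)\,\E_x\big[f(Y_T)\cE^\theta_{\rho_T}1_{(\tau\leq T)}\big].
\end{equation}
In particular, \eqref{eq:first} and \eqref{eq:second} hold.
\end{theorem}

\begin{proof}
Fix $\theta$, and choose $K$ so that Lemma \ref{lem:mom} holds for both
$\theta$ and $2\beta$. Put
\[
v^\theta(t,x):=\E_x[D^\theta_tf],\qquad
v(t,x):=v^{2\beta}(t,x)=\E_x[f'(Y_t)\Psi_t].
\]
By Lemma \ref{lem:mom}, both functions are bounded by $Ce^{Kt}$. By dominated
convergence they are continuous in $t$, and so is $P_tf(x)$. The function $v$
is also continuous in $x$, because $f'(Y_t)\Psi_t$ is continuous in probability
and bounded in $L^2$ as $x$ varies. In particular, $v$ is jointly measurable.

Let $\lambda>K$ and take $u$ from Lemma \ref{lem:ode}. Both $u$ and
$\cA u=\lambda u-f$ vanish at $L$. Therefore It\^o's formula and Proposition
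\ref{prop:comm} give, respectively,
\[
du(Y_{t\wedge\tau})\simeq(\lambda u-f)(Y_{t\wedge\tau})dt,\qquad
d(D^\theta_tu)\simeq(\lambda D^\theta_tu-D^\theta_tf)dt .
\]
As $u$, $u'$, $f$ and $f'$ are bounded, Lemma \ref{lem:mom} allows us to apply
Lemma \ref{lem:lap} to both relations. We obtain
\begin{equation}\label{eq:lap}
u(x)=\int_0^\infty e^{-\lambda t}P_tf(x)dt,\qquad
u'(x)=\int_0^\infty e^{-\lambda t}v^\theta(t,x)dt .
\end{equation}
The second identity also holds with $2\beta$ in place of $\theta$. Hence
$v^\theta=v$, by uniqueness of Laplace transforms. Next, insert \eqref{eq:lap}
into $u(x)=\int_L^xu'(y)dy$. Fubini's theorem and the same uniqueness yield
\[
P_tf(x)=\int_L^xv(t,y)dy,\qquad t\geq0,\ x\geq L .
\]
Since $v(T,\cdot)$ is bounded and continuous on $[L,\infty)$, the function
$P_Tf$ is in $C^1_b([L,\infty))$ and its derivative is
$v(T,\cdot)=v^\theta(T,\cdot)$. This is \eqref{eq:theta}.
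\end{proof}

\begin{remark}
In \cite{CK}, the supremum that defines $\rho_T$ is taken over $s<T$. The two
conventions give the same formulas, because $f(Y_T)=0$ when $Y_T=L$.
\end{remark}

The same function $u$ also gives the BEL formula. Define
\[
N_t:=\int_0^t\frac{\Psi_s}{\sigma(Y_s)}dW_s,\qquad
G_t:=N_t-\bar N_t=N_t-N_{\rho_t}.
\]
Thus $G_T$ is the integral $\int_{\rho_T}^T\Psi_s\sigma^{-1}(Y_s)dW_s$ over the
last excursion of $Y$.

\begin{theorem}\label{th:bel}
Let $b$ and $\sigma$ be as in Theorem \ref{th:main}. Let $f$ be a bounded Borel
function on $[L,\infty)$ with $f(L)=0$, and let $T>0$. Then
$P_Tf\in C^1_b([L,\infty))$ and
\begin{equation}\label{eq:bel}
T\,\partial_xP_Tf(x)=\E_x[f(Y_T)G_T],\qquad x\geq L .
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $f\in\cC$, and keep $K$, $\lambda$, $u$ and $v$ from the
previous proof. Doob's inequality and Lemma \ref{lem:mom} give
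$\E_x[\sup_{s\leq t}G_s^2]\leq Ce^{Kt}$. We apply the product rule to $u(Y)N$
and Lemma \ref{lem:bal} to $u(Y)\bar N$. Since $G_tdB_t=0$, we get
\[
d\big(u(Y_t)G_t\big)\simeq G_t\,du(Y_t)+u'(Y_t)\Psi_tdt
\simeq\big((\lambda u-f)(Y_t)G_t+u'(Y_t)\Psi_t\big)dt .
\]
As $G_0=0$, Lemma \ref{lem:lap} shows that $\E_x[f(Y_t)G_t]$ and
$\E_x[u'(Y_t)\Psi_t]$ have the same Laplace transform at $\lambda$. By Theorem
\ref{th:main} applied to $u\in\cC$, then \eqref{eq:lap} and the semigroup
property,
\[
\E_x[u'(Y_t)\Psi_t]=\partial_xP_tu(x)
=\partial_x\int_0^\infty e^{-\lambda s}P_{t+s}f(x)ds
=\int_0^\infty e^{-\lambda s}v(t+s,x)ds .
\]
The last step is justified by the bound on $v$. Consequently, for all
$\lambda>K$,
\[
\int_0^\infty e^{-\lambda t}\E_x[f(Y_t)G_t]dt
=\int_0^\infty e^{-\lambda t}\,t\,v(t,x)dt .
\]
Both integrands are continuous in $t$, so \eqref{eq:bel} holds for $f\in\cC$.

It follows that, for each $t>0$, there is a constant $C_t$ with
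$\|\partial_xP_tf\|_\infty\leq C_t\|f\|_\infty$ for all $f\in\cC$. This has two
consequences. First, the theorem extends to uniform limits of functions in
$\cC$, and in particular to bounded Lipschitz functions that vanish at $L$.
Second, the measures $P_t(x,\cdot)$ and $P_t(y,\cdot)$ on $(L,\infty)$ differ
by at most $C_t|x-y|$ in total variation norm, since this norm can be computed
with test functions in $C^1_c((L,\infty))$.

Now let $f$ be bounded and Borel with $f(L)=0$. By the second consequence,
$P_{T/2}f$ is Lipschitz. It is also bounded and vanishes at $L$. By the first,
$P_Tf=P_{T/2}(P_{T/2}f)$ is in $C^1_b([L,\infty))$ and
\[
T\,\partial_xP_Tf(x)=2\,\E_x\big[(P_{T/2}f)(Y_{T/2})\,G_{T/2}\big].
\]
For fixed $x$, this expression and $\E_x[f(Y_T)G_T]$ are the integrals of $f$
against two finite signed measures on $(L,\infty)$. We have shown that they
agree for $f\in C^1_c((L,\infty))$, so the two measures are equal.
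\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:bal}}

Consider first the step process $H_t=\eta1_{(r\leq t)}$, where $r\geq0$ and
$\eta$ is $\mathcal{F}_r$-measurable. Then $\bar H_t=\eta1_{(d_r\leq t)}$ for
the stopping time $d_r:=\inf\{s\geq r:Y_s=L\}$. Since $V_{d_r}=0$ when
$d_r<\infty$, we have
\[
\bar H_tV_t=\eta\,(V_t-V_{t\wedge d_r}).
\]
This process is continuous, and it equals $\int_0^t\bar H_sdV_s$ if $V$ is a
semimartingale.

Now let $H$ be continuous and adapted. By linearity, both claims hold for
$H^n_t:=H_{\lfloor nt\rfloor/n}$. Almost surely $H^n\to H$ uniformly on bounded
intervals, hence $\bar H^n\to\bar H$ in the same sense. So $\bar H$ is adapted
and right continuous, and $\bar HV$ is continuous. Finally,
$|\bar H^n_t|\leq\sup_{s\leq t}|H_s|$, and the identity passes to the limit by
dominated convergence for stochastic integrals. \qed

\subsection{Proofs of the lemmas in Section \ref{sec:4}}

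\begin{proof}[Proof of Lemma \ref{lem:ode}]
The equation $u''=2(\lambda u-bu'-f)/a$ is linear with $C^1$ coefficients, so
its solutions exist on $[L,\infty)$ and are of class $C^3$. Let $w$ be the
solution with $w(L)=w'(L)=0$. Let $h$ solve the homogeneous equation with
$h(L)=0$ and $h'(L)=1$.

A solution $u$ that vanishes at $L$ and at some $r>L$ satisfies
$|u|\leq\|f\|_\infty/\lambda$ on $[L,r]$, because $\cA u\leq0$ at an interior
maximum and $\cA u\geq0$ at an interior minimum. The case $f=0$ shows that
$h(r)\neq0$ for all $r>L$. With $k_r:=-w(r)/h(r)$, we therefore have
\[
|w+k_rh|\leq\|f\|_\infty/\lambda\quad\text{on }[L,r].
\]
Evaluating at $L+1$ shows that $k_r$ stays bounded as $r\to\infty$. If $k$ is a
limit point, then $u:=w+kh$ is a bounded solution with $u(L)=0$.

The equation now gives $|u''|\leq C(1+|u'|)$. By the mean value theorem, each
interval of length one contains a point at which $|u'|\leq2\|u\|_\infty$.
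Gronwall's inequality on such intervals shows that $u'$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mom}]
Let $\phi(y):=\sin(y-L)$. Since $\phi'(L)=1$, It\^o's formula gives
$dB_t=d\phi(Y_t)-\cA\phi(Y_t)dt-(\sigma\phi')(Y_t)dW_t$. Therefore
\begin{equation}\label{eq:log}
\log\cE^\theta_t=\theta\big(\phi(Y_t)-\phi(x)\big)
+\int_0^tp(Y_s)ds+\int_0^tq(Y_s)dW_s,
\end{equation}
where $p:=b'-\frac12(\sigma')^2-\theta\cA\phi$ and
$q:=\sigma'-\theta\sigma\phi'$ are bounded and continuous. It follows that
$\cE^\theta_t\leq Ce^{Ct}M_t$, where $M$ is the exponential martingale of
$\int q(Y)dW$. As $\E[M_t^2]\leq e^{\|q\|_\infty^2t}$, Doob's inequality gives
the moment bound.

For two initial points $x$ and $y$, we have
$(Y^x_t-Y^y_t)\,d(B^x_t-B^y_t)\leq0$, because each regulator increases only
when its own process is at $L$. Since $b$ and $\sigma$ are Lipschitz, It\^o's
formula shows that $e^{-Ct}(Y^x_t-Y^y_t)^2$ is a non-negative local
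supermartingale for $C$ large. Hence
$\E[(Y^x_t-Y^y_t)^2]\leq e^{Ct}(x-y)^2$. By bounded convergence and the It\^o
isometry, each term in \eqref{eq:log} is then continuous in $L^2$ as a function
of $x$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lap}]
The process $e^{-\lambda t}Z_t+\int_0^te^{-\lambda s}F_sds$ is a local
martingale whose supremum over each bounded interval is integrable. It is
therefore a martingale. Take expectations and let $t\to\infty$.
\end{proof}

\end{document}
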